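\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{A short proof of the sharp minimum degree condition for Hamiltonicity in line graphs of 3-hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-4em}

\begin{abstract}
Let $G$ be a $3$-connected line graph of a $3$-hypergraph, with $n$ vertices and $\delta(G)\ge(n+5)/10$. Ozeki and Zhang showed that, for $n\ge4936$, the graph $G$ is nonhamiltonian exactly when it lies in an explicit family derived from the Petersen graph. We give a short proof of their theorem, valid for all $n\ge3346$. One extremal partition and the Chv\'atal--Erd\H{o}s argument replace the contraction of the hypergraph, the lifting of closed trails and the estimates on vertex covers.
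\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple; in a multigraph, parallel edges are permitted and loops are not. We write $\delta(G)$ for the minimum degree and $\alpha(G)$ for the independence number of a graph $G$. Undefined terms are as in~\cite{BM}.

By Dirac's theorem~\cite{D}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. Much less is needed in \emph{claw-free} graphs, that is, graphs without an induced $K_{1,3}$. Matthews and Sumner~\cite{MS} showed that $(n-2)/3$ is enough for $2$-connected claw-free graphs, and Favaron and Fraisse~\cite{FF} showed that $(n+38)/10$ is enough for $3$-connected ones. The exact bound in the latter case is given by the next theorem, in which $\operatorname{cl}(G)$ is the closure of Ryj\'a\v{c}ek~\cite{R} and $P^{(t)}$ is the Petersen graph $P$ with $t$ pendant edges added at every vertex.

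\begin{theorem}[Lai, Shao, and Zhan~\cite{LSZ}]\label{thm:LSZ}
If $G$ is a nonhamiltonian $3$-connected claw-free graph on $n\ge196$ vertices and $\delta(G)\ge(n+5)/10$, then $\operatorname{cl}(G)$ is the line graph of $P^{(t)}$ with $t=(n-15)/10$.
\end{theorem}

A \emph{$3$-hypergraph} $\cH$ consists of a finite set $V(\cH)$ of vertices and a finite family $E(\cH)$ of \emph{hyperedges}, each a set of one, two or three vertices. Hyperedges may be repeated and are always counted with multiplicity. The \emph{line graph} $L(\cH)$ is the intersection graph of $E(\cH)$; we identify its vertices with the hyperedges. It may have induced claws, but it has no induced $K_{1,4}$, since a hyperedge cannot meet four pairwise disjoint sets.

Li, Ozeki, Ryj\'a\v{c}ek and Vr\'ana~\cite{LORV} showed that Thomassen's conjecture~\cite{T} on $4$-connected line graphs has an equivalent form for line graphs of $3$-hypergraphs. Graphs of this class are known to be Hamiltonian when they are $52$-connected (Kaiser and Vr\'ana~\cite{KV}), and when they are $3$-connected with domination number at most four (Ozeki and Zhang~\cite{OZ1}). Recently, Ozeki and Zhang~\cite{OZ} carried Theorem~\ref{thm:LSZ} over to this class. The purpose of this paper is to give a simpler proof of their result. Their exceptional graphs are the following.

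\begin{definition}[\cite{OZ}]\label{def:family}
Let $t\ge3$ and $Q_t=L(P^{(t)})$. Write $x_e$ for the vertex of $Q_t$ that represents an edge $e$ of $P$. A spanning subgraph $G$ of $Q_t$ belongs to $\cP_t$ if
\begin{itemize}
\item[(i)] every edge in $E(Q_t)\setminus E(G)$ has the form $x_ex_f$ with $e,f\in E(P)$, and
\item[(ii)] for no edge $e=uv$ of $P$ are $F_u$ and $F_v$ both paths with middle vertex $x_e$, where $F_w$ denotes the subgraph of $G$ induced by the three vertices $x_f$ with $f$ incident with $w$.
\end{itemize}
Membership in $\cP_t$ is understood up to isomorphism.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that the line graph $G$ of a $3$-hypergraph is $3$-connected, has $n\ge3346$ vertices, and satisfies $\delta(G)\ge(n+5)/10$. Then $G$ is nonhamiltonian if and only if $G\in\cP_t$ for some $t\ge3$.
\end{theorem}

For $n\ge4936$ this is the main theorem of~\cite{OZ}, where the degree bound is also shown to be sharp.

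The proof in~\cite{OZ} looks for a small set of vertices meeting every hyperedge. The given hypergraph need not have one, so pairs of vertices of codegree at least three are first identified. This calls for a six-case lemma that lifts closed trails, a count showing that the contracted hypergraph has a vertex cover of size at most twelve, and a determination of its line graph.

We leave the hypergraph unchanged and use neither codegrees nor vertex covers. We split its vertex set into as many classes as possible, allowing only a few hyperedges between classes. There are at most ten classes, and we select one vertex from each. Any longest cycle through the hyperedges at the selected vertices is then Hamiltonian: a component missed by it would have few neighbors, and would therefore split some class again. A second simplification is that small edge cuts are removed by adding parallel edges, so that no reduction has to be undone.

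Several ingredients come from earlier work. From~\cite{OZ}, which builds on~\cite{FF,LSZ}, we keep the application of Theorem~\ref{thm:twelve} below to the incidence graph, the observation~$(*)$ on its edge cuts, and the final step, consisting of a degree count over the Petersen graph and the exclusion of $K_{1,4}$. The passage from a closed trail to a cycle is that of Harary and Nash-Williams~\cite{HN}, extended to $3$-hypergraphs in~\cite{LORV}. Lemma~\ref{lem:CE} is the argument of Chv\'atal and Erd\H{o}s~\cite{CE}. Our partition is in the spirit of known decompositions into highly connected pieces, for graphs of linear minimum degree~\cite{BFKM} and of bounded independence number~\cite{FGJKSS}. Apart from the nonhamiltonicity of $P$, the only result used without proof is Theorem~\ref{thm:twelve}, and we need it only for at most ten prescribed vertices.

Section~2 contains two lemmas on cycles, and Theorem~\ref{thm:main} is derived from them in Section~3.

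\section{Incidence graphs and cycles}

Let $\cH$ be a $3$-hypergraph. The \emph{degree} of a vertex is the number of hyperedges containing it. Vertices of degree zero do not affect $L(\cH)$, so we assume that there are none. As in~\cite{LORV,OZ}, the \emph{incidence graph} $IG(\cH)$ has the vertices of $\cH$ as its \emph{black} vertices and the hyperedges as its \emph{white} vertices, each hyperedge being joined to the vertices it contains. An edge \emph{leaves} a vertex set $B$ if exactly one of its ends is in $B$. A single vertex counts as a closed trail.

The following theorem descends from the nine-point theorem of Holton, McKay, Plummer and Thomassen~\cite{HMPT} and its extension by Bau and Holton~\cite{BH}.

\begin{theorem}[Chen, Lai, Li, Li and Mao~\cite{CLLLM}]\label{thm:twelve}
Let $S$ be a nonempty set of at most twelve vertices in a $3$-edge-connected multigraph $M$. If no closed trail of $M$ contains $S$, then $V(M)$ has a partition into connected sets $B_v$, $v\in V(P)$, each meeting $S$, such that distinct sets $B_u$ and $B_v$ are joined by exactly one edge if $uv\in E(P)$ and by no edge otherwise.
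\end{theorem}

We first translate this into a statement about $L(\cH)$.

\begin{lemma}\label{lem:cycle}
Suppose that $G=L(\cH)$ is $3$-connected, and let $S$ be a nonempty set of at most ten vertices of $\cH$, each of degree at least four. If no cycle of $G$ contains all hyperedges meeting $S$, then $G$ is isomorphic to a spanning subgraph of $L(P')$, where $P'$ arises from $P$ by adding $t_v\ge1$ pendant edges at each vertex $v$.
\end{lemma}

\begin{proof}
The graph $I=IG(\cH)$ is connected because $G$ is. Suppose that a closed trail $T$ of $I$ contains $S$. White vertices have degree at most three, so $T$ visits none of them twice. List the white vertices of $T$ in cyclic order, and insert every other hyperedge meeting $S$ at a place where $T$ visits one of its vertices. The list has at least four terms and consecutive terms intersect, so it is a cycle of $G$ of the excluded kind. Hence no closed trail of $I$ contains $S$.

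Next we observe the following.
\begin{itemize}
\item[$(*)$] If $B\subseteq V(I)$ and its complement both meet $S$, then the set $R$ of white ends of the edges leaving $B$ has at least three elements.
\end{itemize}
Indeed, a hyperedge outside $R$ lies on the same side as all its vertices, so no edge of $G-R$ joins the two sides. If $|R|\le2$, then each vertex of $S$ is in a hyperedge outside $R$. Thus $G-R$ is disconnected, which is impossible.

Form a multigraph $M$ from $I$ by adding as many parallel copies of edges as possible, subject to two conditions: all multiplicities are at most three, and no closed trail contains $S$. We show that $M$ is $3$-edge-connected. Suppose that only one or two edges of $M$ leave some set $B$, and let $a$ be one of them. By $(*)$, we may assume that $S\subseteq B$. Add a parallel copy $a'$ of $a$. By maximality, $M+a'$ has a closed trail containing $S$. It uses both $a$ and $a'$, since otherwise $M$ would have such a trail. A closed trail uses an even number of edges leaving $B$, so this one uses no others. It therefore makes a single excursion outside $B$, starting and ending at the same vertex. Omitting the excursion gives a closed trail of $M$ containing $S$, a contradiction.

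Apply Theorem~\ref{thm:twelve} to $M$ to obtain sets $B_v$, $v\in V(P)$. The edges of $I$ between these sets correspond bijectively to the edges of $P$. Let $x_e$ be the white end of the edge corresponding to $e\in E(P)$. The fifteen hyperedges $x_e$ are distinct: if $x_e=x_f\in B_v$ with $e\ne f$, then two of the three edges leaving $B_v$ have the same white end, contrary to $(*)$. Let $A_v$ be the set of the remaining white vertices in $B_v$, and put $t_v=|A_v|$.

A hyperedge containing a black vertex of $B_v$ either belongs to $A_v$ or is the white end of an edge leaving $B_v$; in the latter case it is one of the three $x_e$ with $e$ incident with $v$. Since $B_v$ contains a vertex of $S$, this gives $t_v\ge1$. It also shows that if we match $A_v$ with the $t_v$ pendant edges at $v$, and $x_e$ with $e$, then intersecting hyperedges are matched with edges of $P'$ that have a common end.
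\end{proof}

The second lemma is classical; we include its proof for completeness. Here $N(D)$ denotes the set of vertices outside $D$ with a neighbor in $D$.

\begin{lemma}[Chv\'atal and Erd\H{o}s~\cite{CE}]\label{lem:CE}
Let $C$ be a cycle in a graph $G$ such that no longer cycle contains $V(C)$, and let $D$ be the vertex set of a component of $G-V(C)$. Then $|N(D)|\le\alpha(G)-1$.
\end{lemma}

\begin{proof}
Orient $C$, and write $a^+$ for the successor of $a\in N(D)\subseteq V(C)$. No such $a^+$ has a neighbor in $D$, or we could replace $aa^+$ by a path through $D$. For distinct $a,b\in N(D)$, the vertices $a^+$ and $b^+$ are nonadjacent, or we could replace $aa^+$ and $bb^+$ by $a^+b^+$ and a path from $a$ to $b$ through $D$. So these successors and any one vertex of $D$ form an independent set.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
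Suppose first that $Q_t$ has a Hamiltonian cycle. Label each edge of the cycle with the vertex of $P$ shared by the two corresponding edges of $P^{(t)}$. Because of the pendant edges, every vertex of $P$ occurs as a label. Along the cycle, the label can change only at a vertex $x_e$, and only from one end of $e$ to the other. The changes thus trace a spanning closed trail of $P$. As $P$ is cubic, this trail is a Hamiltonian cycle of $P$, and there is none. Hence no member of $\cP_t$ is Hamiltonian.

Now let $G=L(\cH)$ be a nonhamiltonian graph satisfying the hypotheses, and put $\delta=\delta(G)$. Then $n\le10\delta-5$ and $\delta\ge336$. Every hyperedge meets at least $\delta+1$ hyperedges, itself included, and meets at most three members of any family of pairwise disjoint hyperedges. Double counting gives $\alpha(G)(\delta+1)\le3n<30\delta$, so
\begin{equation}\label{eq:alpha}
\alpha(G)\le29.
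\end{equation}

For $U\subseteq V(\cH)$, let $m(U)$ be the number of hyperedges meeting $U$. Choose a partition $V_1,\ldots,V_k$ of $V(\cH)$, with $k$ as large as possible, such that each class $V_i$ contains a hyperedge and
\begin{equation}\label{eq:partition}
\sum_{i=1}^k m(V_i)\le n+28(k-1).
\end{equation}
This is possible because the partition with one class qualifies. Call a hyperedge \emph{internal} if it is contained in a class.

\begin{claim}\label{cl:count}
We have $k\le10$, and every hyperedge has a vertex that lies in at least $29$ internal hyperedges.
\end{claim}

\begin{proof}
Since $V_i$ contains a hyperedge, $m(V_i)\ge\delta+1$. By \eqref{eq:partition},
\[
k(\delta-27)\le n-28<10\delta\le11(\delta-27),
\]
so $k\le10$. The sum in \eqref{eq:partition} counts each internal hyperedge once and every other hyperedge at least twice. Hence at most $28\cdot9=252$ hyperedges are not internal. Every hyperedge therefore meets at least $\delta+1-252>3\cdot28$ internal hyperedges, and one of its vertices lies in at least $29$ of them.
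\end{proof}

Applying Claim~\ref{cl:count} to a hyperedge inside $V_i$, choose a vertex $z_i\in V_i$ that lies in at least $29$ internal hyperedges. Let $S=\{z_1,\ldots,z_k\}$.

\begin{claim}\label{cl:split}
No cycle of $G$ contains all hyperedges meeting $S$.
\end{claim}

\begin{proof}
Otherwise, let $C$ be a longest such cycle. As $G$ is nonhamiltonian, $G-V(C)$ has a component; let $D$ be its vertex set. By Lemma~\ref{lem:CE} and \eqref{eq:alpha}, $|N(D)|\le28$. Let $U\subseteq V(\cH)$ be the union of the hyperedges in $D$. Every hyperedge meeting $U$ belongs to $D\cup N(D)$.

By Claim~\ref{cl:count}, at least $29$ internal hyperedges meet $U$, so one of them belongs to $D$. It is contained in $V_i\cap U$ for some $i$. For this $i$, at least $29$ internal hyperedges contain $z_i$, and all of them lie on $C$. One of them is thus outside $D\cup N(D)$, and so is contained in $V_i\setminus U$. Finally, a hyperedge meeting both $U$ and its complement belongs to $N(D)$, whence
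\[
m(V_i\cap U)+m(V_i\setminus U)\le m(V_i)+28.
\]
Replacing $V_i$ by $V_i\cap U$ and $V_i\setminus U$ now contradicts the maximality of $k$.
\end{proof}

By the two claims and Lemma~\ref{lem:cycle}, we may view $G$ as a spanning subgraph of $L(P')$, where $P'$ has $t_v\ge1$ pendant edges at each $v\in V(P)$. A pendant edge at $v$ has degree $t_v+2$ in $L(P')$, so $\delta\le t_v+2$. Since $n=15+\sum_v t_v$, we get
\[
10\delta\le\sum_{v\in V(P)}(t_v+2)=n+5\le10\delta .
\]
Thus every $t_v$ equals $t:=\delta-2$, and $L(P')=Q_t$. The vertices representing pendant edges have degree exactly $\delta$ in $Q_t$, so they keep all their neighbors in $G$. This is condition~(i) of Definition~\ref{def:family}.

If condition~(ii) failed at an edge $e=uv$, then the four ends of the paths $F_u$ and $F_v$ would be pairwise nonadjacent, because $P$ has no triangle. The hyperedge $x_e$ would then meet four pairwise disjoint hyperedges, which is impossible. Therefore $G\in\cP_t$.
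\end{proof}

\end{document}
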